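\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{say}[Theorem]{}
\numberwithin{equation}{section}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\length}{length}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
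\newcommand{\SU}{\mathcal{SU}}

\begin{document}

\title[Seshadri constants on moduli of rank two bundles]{Seshadri constants and best rational approximations on moduli spaces of rank two bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Seshadri constant of every ample class at every point of the moduli spaces of stable rank two parabolic bundles with fixed determinant and generic weights. The curve, its genus and the number of marked points are arbitrary. We then prove McKinnon's conjecture on curves of best approximation at all rational points of these spaces, provided that the marked points are rational and the curve has a rational point.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The local positivity of an ample class $A$ at a point $x$ of a projective variety is measured by the \emph{Seshadri constant}
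$$
\varepsilon(A;x)=\inf_{\Gamma\ni x}\frac{A\cdot\Gamma}{\mult_x\Gamma},
$$
where $\Gamma$ runs over the irreducible curves through $x$ (see \cite[Chapter 5]{La}). Its arithmetic counterpart is the \emph{approximation constant} $\alpha_x(A)$, which measures how fast the heights of rational points must grow as they approach a rational point $x$. McKinnon conjectured that if $x$ lies on a rational curve defined over the ground field, then $\alpha_x(A)$ is attained along a curve \cite{Mc}. Both constants jump at special points. In high dimension, they are seldom known at all points unless a large group acts.

Here we study them on moduli spaces of rank two bundles. Fix a smooth complex projective curve $C$ of genus $g$, a line bundle $\Lambda$ on $C$, and distinct points $p_1,\dots,p_s\in C$, with $s\geq 0$ and $3g-3+s>0$.

\begin{Definition}\label{def:parabolic}
A \emph{parabolic bundle} $\bE=(E,\ell_1,\dots,\ell_s)$ consists of a rank two bundle $E$ with $\det E\cong\Lambda$ and of lines $\ell_i\subset E_{p_i}$. Given rational \emph{weights} $a\in(0,1)^s$ and a line subbundle $S\subset E$, set
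$$
\nu(S)=\tfrac12\deg E-\deg S,\qquad
\delta_a(S)=\nu(S)+\tfrac12\sum_{\ell_i\neq S_{p_i}}a_i-\tfrac12\sum_{\ell_i=S_{p_i}}a_i .
$$
Let $\delta_a(\bE)=\min_S\delta_a(S)$. Then $\bE$ is \emph{stable} if $\delta_a(\bE)>0$, and \emph{semistable} if $\delta_a(\bE)\geq0$. The weights are \emph{generic} if the two notions agree. We also set
$$
h(a)=\min\{1,\ a_1,\ 1-a_1,\ \dots,\ a_s,\ 1-a_s\}.
$$
\end{Definition}

We always assume that stable parabolic bundles exist. The semistable ones have a projective moduli space $M_a$ with a natural ample $\Q$-line bundle $L_a$, recalled in Section~\ref{section:families}. For $s=0$ this is the usual moduli space $\SU(\Lambda)$. In that case $2\delta_a(\bE)$ is the Segre invariant of $E$ studied in \cite{LN}, and genericity means that $\deg\Lambda$ is odd. We answer two questions.

\begin{center}
\textit{What is the Seshadri constant at an arbitrary stable point of $M_a$?\\
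Does $M_a$ satisfy McKinnon's conjecture?}
\end{center}

When $g\leq1$, different weights can define the same polarized variety up to scale, and one has to choose among them. We call the appropriate choices \emph{normalized} (Definition~\ref{def:rigid}). For $g\geq2$ all weights are normalized.

\begin{Theorem}\label{thm:seshadri}
Let $a$ be normalized weights, and let $x\in M_a$ be the class of a stable parabolic bundle $\bE$. Then
$$
\varepsilon(L_a;x)=\min\{h(a),\ \delta_a(\bE)\},
$$
and this value is attained by a rational curve that is smooth at $x$.
\end{Theorem}

Neither the curve nor the bundle is assumed to be general. For generic weights, the theorem covers all polarizations.

\begin{Proposition}\label{prop:ample}
Let $a$ be generic, and let $A$ be an ample $\Q$-divisor on $M_a$. Then there are generic normalized weights $b$ such that $M_b=M_a$ and $A$ is numerically a positive multiple of $L_b$.
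\end{Proposition}

\begin{Example}\label{ex:blowups}
Let $g=0$ and $s=n+3\geq5$. By Bauer \cite{Ba} and Mukai \cite{Mu}, the spaces $M_a$ include the blow-up of $\P^n$ at $n+3$ points in linearly general position, and all of its small $\Q$-factorial modifications. The dictionary between divisors and weights is made explicit in \cite[Section 3.2]{AM}.

Take $n=2r$ and $a=(\frac12,\dots,\frac12)$. Then $M_a$ is the Fano variety of $(r-1)$-planes in a smooth intersection of two quadrics in $\P^{2r+2}$ \cite{Ca}, and $-K_{M_a}=4L_a$. The weights are normalized, and $4\delta_a(\bE)$ is an odd integer. So $\varepsilon(-K_{M_a};x)=1$ on the locus $\delta_a=\frac14$, which is swept out by $2^{n+2}$ spaces of extensions $\P^r$, and $\varepsilon(-K_{M_a};x)=2$ everywhere else. For $n=2$ this is Broustet's result on quartic del Pezzo surfaces and their sixteen lines \cite{Br}.
\end{Example}

The second question has a positive answer.

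\begin{Theorem}\label{thm:mckinnon}
Suppose that $C$, $\Lambda$ and each $p_i$ are defined over a number field $k$, that $C(k)\neq\emptyset$, and that $a$ is generic. Let $x\in M_a(k)$, and let $A$ be an ample divisor on $M_a$. Then there is a $k$-morphism $f:\P^1\to M_a$ with $f(0)=x$ such that, at every place of $k$,
$$
\alpha_x(A)=\deg f^*A,
$$
and $\alpha_x(A)$ is attained along $f(\P^1)$. If $s\geq2$, then $\alpha_x(A)=\varepsilon(A;x)$.
\end{Theorem}

The curves that realize these constants are classical. They are Hecke curves \cite{NR,Hw} and pencils of extensions. Sun \cite{Su} bounded the degrees of \emph{rational} curves on moduli spaces of bundles from below, using a formula whose rank two case is \eqref{eq:sub} below. What we need is a bound for curves of any genus, proportional to their multiplicity at a prescribed point. McKinnon's conjecture was proved for many split rational surfaces in \cite{Mc}, and was studied for cubic surfaces in \cite{MR2} and for toric varieties in \cite{Hu,MSa}. Its relation with Seshadri constants is due to McKinnon and Roth \cite{MR1,MR2}. Our results concern rank two only. We do not treat higher rank, nor McKinnon's conjecture for other varieties.

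The lower bound is obtained as follows. A curve in $M_a$ gives a family of parabolic bundles. Among the elementary transforms of this family whose generic underlying bundle is semistable, we choose one of least discriminant. Minimality writes the degree of the curve as a non-negative combination of $1$, of the weights, and of a single number $\delta_a(S)$. The coefficients of this combination bound the degree of an explicit line bundle on the curve, and this line bundle has a non-zero section vanishing on the preimage of $x$.

Section~\ref{section:families} collects what we need about families of parabolic bundles. The extremal curves are constructed in Section~\ref{section:curves}. Section~\ref{section:bound} contains the lower bound, first with and then without marked points, and ends with the proofs of Theorem~\ref{thm:seshadri} and Proposition~\ref{prop:ample}. Theorem~\ref{thm:mckinnon} is proved in Section~\ref{section:mckinnon}.

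\section{Families of parabolic bundles}\label{section:families}

\subsection{The degree of a family}

\begin{Notation}\label{notation:family}
Let $B$ be a smooth projective curve, and let $\pi:B\times C\to B$ be the projection. A \emph{family} over $B$ is a rank two bundle $\cE$ on $B\times C$, with determinant $\Lambda$ on each fiber of $\pi$, together with line subbundles $\cL_i\subset\cE_{p_i}$. Here $\cE_p$ denotes the restriction to $B\times\{p\}$. No stability is required. We set
$$
c=c_2(\cE)-\tfrac14c_1(\cE)^2,\qquad w_i=\tfrac12\deg\cE_{p_i}-\deg\cL_i,\qquad
\deg_a\cE=c+\sum_i a_iw_i,
$$
and $w(I)=\sum_{i\in I}w_i$. We write $\cE_\eta$ for the geometric generic member. Given a non-zero effective divisor $D$ on $B$, we say that the family \emph{equals $\bE$ along $D$} if its restriction to $D\times C$ is isomorphic to the constant family $\bE\otimes\cO_D$.
\end{Notation}

We use the following standard facts \cite{MS,Pa}. The variety $M_a$ is irreducible, unirational and projective, of dimension $3g-3+s$. Its stable locus is smooth. Two families of stable parabolic bundles with the same classifying map differ by a line bundle on the base. Every curve in $M_a$ comes from a family of semistable parabolic bundles, after normalization and a finite cover. Finally, there is an ample $\Q$-line bundle $L_a$ such that
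\begin{equation}\label{eq:La}
\deg f^*L_a=\deg_a\cE
\end{equation}
whenever $f:B\to M_a$ classifies a family $\cE$ of semistable parabolic bundles. For $s=0$ we write $L$ for $L_a$ and $\delta(E)$ for $\delta_a(\bE)$.

Suppose that $\cE$ has a saturated subsheaf $\cM\boxtimes S$, where $\cM$ and $S$ are line bundles on $B$ and $C$. Then there is an exact sequence
$$
0\to\cM\boxtimes S\to\cE\to I_Z\otimes(\cM'\boxtimes Q)\to0,
$$
with $Z$ finite. Setting $\tau=\frac12(\deg\cM-\deg\cM')$, the Whitney formula gives
\begin{equation}\label{eq:sub}
c=2\tau\,\nu(S)+\length Z .
\end{equation}

\subsection{Elementary transformations}

For $I\subset\{1,\dots,s\}$, set $p_I=\sum_{i\in I}p_i$ and
$$
E_I=\ker\Big(E\to\bigoplus_{i\in I}E_{p_i}/\ell_i\Big).
$$
For $i\in I$, we give $E_I$ the line $\ker\big((E_I)_{p_i}\to E_{p_i}\big)$ and the weight $1-a_i$. The other lines and weights are unchanged. This operation is an involution up to a twist.

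Intersection with $E_I$ is a bijection between the line subbundles of $E$ and those of $E_I$. It reverses the incidence with the marked line at each $p_i$, $i\in I$, and it preserves $\delta_a$. In particular, given $S\subset E$, we can arrange that $S$ contains all the marked lines.

Performed on a family, the transformation changes the sign of $w_i$ for $i\in I$, and
\begin{equation}\label{eq:elementary}
c(\cE_I)=c+w(I).
\end{equation}
Indeed, at a single point $p_i$, the class $c_1$ drops by $B\times\{p_i\}$ and $c_2$ drops by $\deg\cL_i$. So elementary transformations preserve $\deg_a$, as well as $h(a)$, $M_a$ and $L_a$.

\begin{Lemma}\label{lemma:two}
Suppose that $S\subset E$ contains all the marked lines, and let $S'\neq S$ be another line subbundle. Let $\Delta$ be the zero divisor of $S'\to E/S$, and let $I'=\{i:\ell_i=S'_{p_i}\}$. Then
$$
\Delta\geq p_{I'}\qquad\text{and}\qquad
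\delta_a(S)+\delta_a(S')=\deg\Delta-\sum_{i\in I'}a_i .
$$
In particular, $\delta_a(S)+\delta_a(S')\geq h(a)$ unless $E=S\oplus S'$.
\end{Lemma}

\begin{proof}
For $i\in I'$ we have $S'_{p_i}=S_{p_i}$, so $p_i\in\Delta$. The equality follows from $\nu(S)+\nu(S')=\deg\Delta$. Each point of $\Delta$ contributes at least $h(a)$ to its right hand side.
\end{proof}

\subsection{Theta functions}\label{subsection:theta}

Suppose that $\deg\Lambda$ is even. On the variety of line bundles $\xi$ with $\chi(E\otimes\xi)=0$, the locus $h^0(E\otimes\xi)\neq0$ is cut out by a determinant $\theta(E)$. It is defined up to a scalar, and lies in a vector space $V$ depending only on $\Lambda$. By Raynaud \cite{Ra}, $\theta(E)\neq0$ if and only if $E$ is semistable; for $g\leq1$ this is elementary. In a family, $\theta$ is a section of $V\otimes\cT$, where $\cT$ is the inverse determinant of cohomology. Its formation commutes with base change, and $\deg\cT=c$ by Grothendieck--Riemann--Roch. The resulting morphism $\theta:\SU(\Lambda)\to\P(V)$ pulls $\cO(1)$ back to $L$, and hence is finite \cite{Be}.

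Suppose now that $\deg\Lambda$ is odd, and fix $p\in C$. We use the following construction, as in \cite{Be}. For a line $\ell\subset E_p$, set $E_\ell=\ker(E\to E_p/\ell)$. By \eqref{eq:elementary}, $\theta(E_\ell)$ depends linearly on $\ell$. In a family we obtain a map
$$
\theta_p:\cE_p\to V\otimes\cT',\qquad \deg\cT'=c+\tfrac12\deg\cE_p .
$$
So $\wedge^2\theta_p$ is a section of $\wedge^2V$ twisted by a line bundle of degree $2c$. It is non-zero at $E$ exactly when all the $E_\ell$ are semistable, that is, when $E$ is stable. It defines a morphism $\SU(\Lambda)\to\P(\wedge^2V)$ which pulls $\cO(1)$ back to $2L$, and is again finite.

\begin{Lemma}\label{lemma:theta}
Let $\cE$ be a family that equals $\bE$ along a divisor $D$ of degree $m$. Suppose that the vector bundle $\cE_\eta$ is semistable. Then $c\geq0$, and one of the following holds.
\begin{itemize}
\item[-] We have $m\leq 2c$, and even $m\leq c$ if $\deg\Lambda$ is even.
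\item[-] The vector bundle $E$ is semistable, and $\cE_\eta$ is $S$-equivalent to $E$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\sigma$ be $\theta$ or $\wedge^2\theta_p$, according to the parity of $\deg\Lambda$. It is a non-zero vector-valued section of a line bundle of degree $c$ or $2c$, so $c\geq0$. Along $D$ it is a multiple of the fixed vector $\sigma(E)$. If some linear form kills $\sigma(E)$ but not $\sigma$, we get a non-zero section vanishing on $D$, and the first alternative holds. Otherwise $\sigma(E)\neq0$, and $\sigma$ is everywhere proportional to $\sigma(E)$. By the finiteness noted above, the map $B\dashrightarrow\SU(\Lambda)$ is then constant, with value $[E]$.
\end{proof}

\section{Rational curves through a given point}\label{section:curves}

In this section $\bE$ is a stable parabolic bundle, and $x\in M_a$ is its class.

\begin{say}[Hecke families]\label{say:hecke}
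Keep $E$ and the lines $\ell_j$, $j\neq i$, fixed, and let $\ell_i$ run over $\P(E_{p_i})$. This family has $c=0$, $w_i=1$ and $w_j=0$ for $j\neq i$, so its degree is $a_i$. Moving $\ell_i$ changes each $\delta_a(S)$ by at most $a_i$. Hence all members are semistable if $a_i\leq\delta_a(\bE)$.

The same construction applied to $E_{\{i\}}$ gives a family through $\bE$ with $c=1$ and $w_i=-1$. Its degree is $1-a_i$, and its members are semistable if $1-a_i\leq\delta_a(\bE)$.

When $s=0$, choose $p\in C$ and $\ell\subset E_p$ such that $F=E_\ell$ is stable. Any choice works if $\delta(E)\geq1$. The bundles $F_{\ell'}(p)$, for $\ell'\in\P(F_p)$, form a family of semistable bundles through $E$, with $c=1$.
\end{say}

\begin{say}[Families of extensions]\label{say:ext}
Let $S\subset E$ be a line subbundle. After an elementary transformation, assume that $S$ contains all the marked lines, and set $Q=E/S$. By stability $\nu(S)>0$, and the class $e\in H^1(C,Q^{-1}\otimes S)$ of $E$ is non-zero. Moreover,
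\begin{equation}\label{eq:h1}
h^1(C,Q^{-1}\otimes S)=g-1+2\nu(S).
\end{equation}
Any class $e'$ in the same space gives an extension on $\P^1\times C$,
$$
0\to\cO(1)\boxtimes S\to\cE\to\cO\boxtimes Q\to0,
$$
whose class over $[z_0:z_1]$ is $z_0e+z_1e'$. We take the fibers of the subbundle as marked lines. This family contains $\bE$. It has $c=\nu(S)$ and $w_i=-\frac12$ for all $i$, so its degree is $\delta_a(S)$.

If $e$ and $e'$ are linearly independent, no member splits. If moreover $\delta_a(S)<h(a)$, then all members are stable, by Lemma~\ref{lemma:two}.
\end{say}

\begin{Definition}\label{def:rigid}
A line subbundle $S$ of a stable parabolic bundle is \emph{rigid} if the number \eqref{eq:h1} equals $1$. The weights $a$ are \emph{normalized} if no stable parabolic bundle $\bE$ has a rigid subbundle $S$ with $\delta_a(S)=\delta_a(\bE)<h(a)$.
\end{Definition}

In the setting of Paragraph~\ref{say:ext}, rigidity means that $(g,\nu(S))$ is $(0,1)$ or $(1,\frac12)$. In particular, it does not occur for $g\geq2$.

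\begin{Proposition}\label{prop:upper}
If $a$ is normalized, there is a morphism $f:\P^1\to M_a$ such that $f(0)=x$ and $\deg f^*L_a=\min\{h(a),\delta_a(\bE)\}$.
\end{Proposition}

\begin{proof}
If $h(a)\leq\delta_a(\bE)$, take a Hecke family of degree $h(a)$. Otherwise choose $S$ with $\delta_a(S)=\delta_a(\bE)$. It is not rigid, so in Paragraph~\ref{say:ext} we can take $e'$ independent of $e$.
\end{proof}

\section{Bounding the multiplicity of an arbitrary curve}\label{section:bound}

The goal of this section is the following inequality, which holds for all weights.

\begin{Theorem}\label{thm:lower}
Let $x\in M_a$ be the class of a stable parabolic bundle $\bE$. Then
$$
\varepsilon(L_a;x)\ \geq\ \mu:=\min\{h(a),\delta_a(\bE)\}.
$$
\end{Theorem}

Let $\Gamma\subset M_a$ be an irreducible curve through $x$. Choose a finite morphism $f:B\to\Gamma$ from a smooth curve, induced by a family $\cE$ of semistable parabolic bundles. The scheme $D=f^{-1}(x)$ is a divisor of degree $m=\deg f\cdot\mult_x\Gamma$. Since line bundles on $D$ are trivial, the family equals $\bE$ along $D$. By \eqref{eq:La}, we have to prove that
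\begin{equation}\label{eq:goal}
\deg_a\cE\geq m\mu .
\end{equation}
We are free to apply elementary transformations, and to replace $B$ by a finite cover.

\subsection{The case $s\geq1$}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for $s\geq1$]
Note that $\mu\leq\frac12$. Note also that every line subbundle $S_\eta\subset\cE_\eta$ satisfies
\begin{equation}\label{eq:generic}
\delta_a(S_\eta)\geq\delta_a(\bE)\geq\mu .
\end{equation}
Indeed, $S_\eta$ specializes at a point of $D$ to a rank one subsheaf of $E$, whose saturation is a subbundle $S$. An incidence with $\ell_i$ can be lost only if saturating raises the degree at $p_i$. As $a_i<1$, it follows that $\delta_a(S)\leq\delta_a(S_\eta)$.

\medskip
\noindent\emph{Step 1: choice of the elementary transform.}
There is a subset $I$ for which the vector bundle $(\cE_I)_\eta$ is semistable. To see this, suppose that $S_\eta\subset\cE_\eta$ has $\nu(S_\eta)<0$. Since $\delta_a(S_\eta)>0$, it misses some marked line. The elementary transformation at that point raises $\nu(S_\eta)$ by $\frac12$. Repeating this, we reach a subbundle with $\nu=0$, and then the vector bundle is semistable.

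Among all such subsets $I$, choose one minimizing $c(\cE_I)$, and replace $\cE$ by $\cE_I$. Now $\cE_\eta$ is semistable, $c\geq0$ by Lemma~\ref{lemma:theta}, and \eqref{eq:elementary} gives
\begin{equation}\label{eq:minimal}
w(J)\geq0\quad\text{whenever the vector bundle $(\cE_J)_\eta$ is semistable.}
\end{equation}

\medskip
\noindent\emph{Step 2: the case where $\cE_\eta$ is stable.}
Each $(\cE_{\{i\}})_\eta$ is then semistable, so $w_i\geq0$ for all $i$. Hence
$$
\deg_a\cE\geq\mu\Big(2c+\sum_iw_i\Big).
$$
If $m\leq2c$, we are done. By Lemma~\ref{lemma:theta}, we may therefore assume that $E$ is stable and $\cE_\eta\cong E$. Then $\pi_*\mathcal{H}om(\cE,\cO_B\boxtimes E)$ is a line bundle. After twisting $\cE$ by it, we get an injection
$$
\psi:\cE\to\cO_B\boxtimes E
$$
that is non-zero on every fiber of $\pi$, and an isomorphism on almost all of them.

Filter the cokernel of $\psi$ by the powers of the ideals of the remaining fibers. The graded pieces $G$ are quotients of $E$ of rank at most one. Let $r$ be the number of pieces of rank one, so that $\deg\cE_p=-r$. Since $c=-\mathrm{ch}_2(\cE\otimes\Lambda^{-1/2})$, the stability of $E$ yields
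$$
c=\sum_G\Big(\deg G-\tfrac12\deg E\cdot\rk G\Big)\geq\frac r2 .
$$
The map $\cL_i\to\cO_B\otimes E_{p_i}$ defines a morphism $\varphi_i:B\to\P(E_{p_i})$ of degree at most
$$
-\deg\cL_i=w_i+\frac r2\leq w_i+c.
$$
Along $D$, the map $\psi$ is multiplication by a unit of $\cO_D$, because $E$ is simple. So $\varphi_i$ sends the scheme $D$ to the reduced point $\ell_i$. As $f$ is not constant, some $\varphi_i$ is not constant. For this index $m\leq c+w_i$, and \eqref{eq:goal} follows.

\medskip
\noindent\emph{Step 3: the degree when $\cE_\eta$ is strictly semistable.}
Number the points so that $w_1=\min_iw_i$. Choose a subbundle $S_\eta\subset\cE_\eta$ with $\nu(S_\eta)=0$. If there is one containing the first marked line, choose that one. After a finite cover, $S_\eta$ extends to a saturated invertible subsheaf $\cS\subset\cE$. Let $P$ be the set of indices $i$ such that $S_\eta$ contains the $i$-th marked line, and let $P^c$ be its complement. Set
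$$
\tau=\deg\cS_p-\tfrac12\deg\cE_p,\qquad t=\max\{0,\ \tau,\ -w_1\}.
$$
Clearly $w_i\geq-t$ for all $i$. We claim that $w_j\geq t$ for $j\in P^c$.

The map $\cS_{p_j}\otimes\cL_j\to\det\cE_{p_j}$ is non-zero, so $w_j\geq\tau$. This proves the claim if $w_1\geq0$. If $w_1<0$, then $(\cE_{\{1\}})_\eta$ is unstable by \eqref{eq:minimal}. So a subbundle with $\nu=0$ contains the first line, and $1\in P$. Two distinct subbundles with $\nu=0$ are everywhere transverse. Hence none of them contains both the first and the $j$-th line, and $(\cE_{\{1,j\}})_\eta$ is semistable. By \eqref{eq:minimal}, $w_j\geq-w_1>0$, which proves the claim.

Consequently all terms on the right hand side of the identity
$$
\deg_a\cE=c+2t\,\delta_a(S_\eta)+\sum_{i\in P}a_i(w_i+t)+\sum_{j\in P^c}a_j(w_j-t)
$$
are non-negative. By \eqref{eq:generic}, we get $\deg_a\cE\geq\mu\beta$, where
\begin{equation}\label{eq:beta}
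\beta=2c+2t+\sum_{i\in P}(w_i+t)+\sum_{j\in P^c}(w_j-t).
\end{equation}
It remains to show that $m\leq\beta$. By Lemma~\ref{lemma:theta}, we may assume that $E$ is semistable and $S$-equivalent to $\cE_\eta$. Then $\cS\cong\cM\boxtimes S$ for line bundles $\cM$ on $B$ and $S$ on $C$. Since $E$ is semistable and $\nu(S)=0$, the subsheaf $\cS$ is a subbundle near $D\times C$.

\medskip
\noindent\emph{Step 4: extension classes.}
For $J\subset P^c$ we have an exact sequence
$$
0\to\cM\boxtimes S(-p_J)\to\cE_J\to I_{Z_J}\otimes(\cM'\boxtimes Q)\to0,
$$
in which $\cM'$ and $Q$ do not depend on $J$. By \eqref{eq:sub} and \eqref{eq:elementary}, the scheme $Z_J$ has length $c+w(J)-|J|\tau$. Set
$$
H_J=H^1\big(C,Q^{-1}\otimes S(-p_J)\big),\qquad
\cN_J=\cM\otimes\cM'^{-1}\otimes\cO_B(\pi_*[Z_J]).
$$
The ideal $I_{Z_J}$ contains $\pi^*\cO_B(-\pi_*[Z_J])$. Pulling the extension back along this inclusion, we obtain a section
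\begin{equation}\label{eq:NJ}
e_J\in H_J\otimes H^0(B,\cN_J),\qquad \deg\cN_J=c+(2-|J|)\tau+w(J).
\end{equation}

The space $H_J$ classifies extensions of $Q$ by $S$ together with a splitting at each $p_j$, $j\in J$. Changing the splitting at $p_j$ adds a multiple of a vector $v_j$, which spans the kernel of $H_J\to H_{J\setminus\{j\}}$. At a general point of $B$, the vector $e_J$ is the class given by the splittings $\cL_j$, and it maps to a multiple of $e_{J\setminus\{j\}}$ by a non-zero scalar.

Suppose first that $\cS|_{D\times C}$ is not a constant subbundle of $E\otimes\cO_D$. Then $\dim\Hom(S,E)\geq2$, so $E\cong S\oplus S$ and $Q\cong S$. The subbundle $\cS|_{D\times C}$ corresponds to a direct summand of $\cO_D^{\oplus2}$. Thus $e_\emptyset$ vanishes on $D$. Moreover $1\notin P$, since otherwise this summand would be the constant line $\ell_1$. By our choice of $S_\eta$, it follows that $\cE_\eta\not\cong S\oplus S$, and so $e_\emptyset\neq0$. Therefore $m\leq c+2\tau\leq\beta$, as required.

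From now on $\cS|_{D\times C}$ is constant. We claim that
\begin{equation}\label{eq:constant}
e_J|_D\ \text{ is a multiple of a fixed vector }u_J\in H_J,\text{ possibly zero.}
\end{equation}
Let $R$ be the semilocal ring of $B$ at the points of $D$. The identification with the constant family trivializes $\cM$ and $\cM'$ on $D$, and we lift these trivializations to $R$. For $j\in J$, choose a splitting $E_{p_j}=S_{p_j}\oplus Q_{p_j}$ and a generator of $\ell_j$. Lift them to a splitting of $\cE_{p_j}$ and a generator $(y_j,x_j)$ of $\cL_j$ over $R$. The chosen splittings define a class $\tilde e\in H_J\otimes R$. By construction $\tilde e$, $x_j$ and $y_j$ are constant along $D$.

Over $R$, the scheme $Z_J$ is the union of the subschemes $\{x_j=0\}\times\{p_j\}$. So, for a suitable scaling of the $v_j$, the section $e_J$ is represented by
$$
\Big(\prod_{j\in J}x_j\Big)\Big(\tilde e+\sum_{j\in J}\frac{y_j}{x_j}\,v_j\Big).
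$$
This is a polynomial in $\tilde e$, $x_j$ and $y_j$, which proves \eqref{eq:constant}.

\medskip
\noindent\emph{Step 5: three marked points suffice.}
Let $U_J\subset H_J$ be the span of the values of $e_J$. In a general member of the family $\cE_{P^c}$, all marked lines lie in the distinguished subbundle. Such a member is therefore determined by its extension class up to a scalar. Since $f$ is not constant, $\dim U_{P^c}\geq2$.

Choose $J\subset P^c$ minimal with $\dim U_J\geq2$. There is a linear form on $H_J$ that kills $u_J$ but not $U_J$. Applied to $e_J$, it gives a non-zero section of $\cN_J$ vanishing on $D$. Hence $m\leq\deg\cN_J$.

If $|J|\leq2$, then \eqref{eq:NJ} and $\tau\leq t$ give
$$
m\leq c+2t+\sum_{j\in J}(w_j-t)\leq\beta .
$$

Suppose that $|J|\geq3$. By minimality, the image of $U_J$ in each $H_{J\setminus\{j\}}$ has dimension at most one. So $\dim U_J=2$, and $U_J$ contains every $v_j$. These vectors span the kernel of $H_J\to H_\emptyset$, whose dimension is $|J|-h^0(C,Q^{-1}\otimes S)$. As $Q^{-1}\otimes S$ has degree zero, this forces $|J|=3$, $Q\cong S$ and $e_\emptyset=0$. Thus $\cE_\eta\cong S\oplus S$, and so $1\in P$.

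Now $\cS$ is a saturated subsheaf of $\cE_{\{1\}}$ with $\nu=-\frac12$, and \eqref{eq:sub} gives $c+w_1\geq-\tau$. We conclude that
$$
m\leq c-\tau+w(J)\leq 2c+w_1+w(J)=2c+2t+(w_1+t)+\sum_{j\in J}(w_j-t)\leq\beta .\qedhere
$$
\end{proof}

\subsection{The case $s=0$}

Here $g\geq2$. When $\deg\Lambda$ is odd, $\Theta=2L$ generates the Picard group of $\SU(\Lambda)$ \cite{Ram} and is very ample \cite{BV2}. Lines and tangent spaces refer to the embedding by $|\Theta|$. The odd case relies on two lemmas. The first is classical (see \cite{LN,Su}), and we include the short proof.

\begin{Lemma}\label{lemma:lines}
Let $E$ be a stable bundle of odd degree.
\begin{enumerate}
\item There are only finitely many subbundles $S\subset E$ with $\nu(S)=\frac12$.
\item If $[E]$ lies on a line contained in $\SU(\Lambda)$, then $\delta(E)=\frac12$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Fix such an $S$, with quotient $Q$. The extension class is a non-zero linear form $e$ on the $g$-dimensional space $H^0(K_C\otimes Q\otimes S^{-1})$. Any other such subbundle is a lift of $Q(-q)$ for some $q\in C$. A lift exists only if $e$ kills the sections vanishing at $q$. Outside the base points, these sections then form the non-zero space $\ker e$, which happens for only finitely many $q$. For given $q$ there is at most one lift. Otherwise $Q(-q)\cong S$ and $E\supset S\oplus S$ with colength one, so some non-zero map $S\to E$ would vanish at $q$, against stability.

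(2) Restrict a universal bundle to the line. We get a family over $\P^1$ with $c=\frac12$. As $c$ is not an integer, $\deg\cE_p$ is odd. The maximal destabilizing subbundles of the general $\cE_p$ give a saturated subsheaf $\cM\boxtimes S$ with $\tau\geq\frac12$. By \eqref{eq:sub}, $\nu(S)\leq\frac12$, and $S$ maps non-trivially to $E$.
\end{proof}

\begin{Lemma}\label{lemma:tangent}
Let $\deg\Lambda$ be odd, and let $[E]\neq[E']$ be points of $\SU(\Lambda)$. If $[E']$ lies in the projective tangent space at $[E]$, then the line joining them is contained in $\SU(\Lambda)$.
\end{Lemma}

\begin{proof}
The hypothesis says that every section of $\Theta$ vanishing to order two at $[E]$ vanishes at $[E']$.

If $C$ is hyperelliptic, $\SU(\Lambda)$ is the variety of $(g-2)$-planes in a smooth intersection of two quadrics in $\P^{2g+1}$ \cite{DR}, and $\Theta$ is the Pl\"ucker class. In the Pl\"ucker space this variety is cut out, as a set, by quadrics. Each of them meets the line through $[E]$ and $[E']$ at least three times, and so contains it.

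Suppose that $C$ is not hyperelliptic. Then $g\geq3$, and in even degree the morphism $\theta$ is an embedding \cite{BV1,vGI}. If $E$ and $E'$ have isomorphic subbundles with $\nu=\frac12$, then Paragraph~\ref{say:ext} joins them by a curve of $\Theta$-degree one, and we are done. We assume that they do not, and derive a contradiction.

Let $p\in C$, and let $\lambda_1,\lambda_2$ be linear forms on $V$ killing $\theta_p(E_p)$. The section $(\lambda_1\wedge\lambda_2)(\wedge^2\theta_p)$ of $\Theta$ is a $2\times2$ determinant whose entries vanish at $[E]$. So it vanishes at $[E']$. As this holds for all $\lambda_1,\lambda_2$, the planes $\theta_p(E_p)$ and $\theta_p(E'_p)$ share a line. Hence there are lines $\ell\subset E_p$ and $\ell'\subset E'_p$ such that $E_\ell$ and $E'_{\ell'}$ are $S$-equivalent.

If these bundles are strictly semistable, then $\cO(p)\cong\Lambda\otimes S^{-1}\otimes S'^{-1}$ for some subbundles $S\subset E$ and $S'\subset E'$ with $\nu=\frac12$. By Lemma~\ref{lemma:lines}(1), this happens for only finitely many $p$. For all other $p$ we have $E'_{\ell'}\cong E_\ell$. This gives a map $\phi_p:E'\to E(p)$ that is invertible away from $p$. It has a pole at $p$, because $\Hom(E',E)=0$. In particular, the $\phi_p$ are linearly independent over $\CC$. Let $W$ be their span.

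The determinant is a non-degenerate quadratic form on the four-dimensional $\CC(C)$-vector space of rational maps $E'\dashrightarrow E$. Its polar form satisfies
$$
\langle\phi_p,\phi_q\rangle\in H^0(C,\cO(p+q))=\CC .
$$
So it restricts to a $\CC$-valued form on $W$, of rank $\rho\leq4$, with non-zero radical $W_0$. The $\CC(C)$-span of $W_0$ is totally isotropic, and orthogonal to the non-isotropic vector $\phi_p$. Therefore it is a line, and it defines a line subbundle $N\subset\mathcal{H}om(E',E)$ consisting of maps of rank one. Since $W\subset N^\perp$, we get $\rho\leq2$.

It follows that $h^0\big(N(q_1+\dots+q_r)\big)\geq r-2$ for $r$ general points $q_i$. For large $r$, Riemann--Roch gives $\deg N\geq g-3\geq0$. But there is a map $E'\otimes N\to E$ of rank one, so $\deg N<0$ by stability. This is the required contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for $s=0$]
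Since $f$ is not constant, the first alternative of Lemma~\ref{lemma:theta} holds. This gives \eqref{eq:goal} when $\deg\Lambda$ is even, as then $\mu=1$. It also gives \eqref{eq:goal} when $\delta(E)=\frac12$.

In the remaining case $\deg\Lambda$ is odd and $\delta(E)\geq\frac32$. By Lemmas~\ref{lemma:lines} and \ref{lemma:tangent}, the tangent space at $x$ meets $\SU(\Lambda)$ only at $x$. So some hyperplane section is singular at $x$ and does not contain $\Gamma$. Hence $2L\cdot\Gamma\geq2\mult_x\Gamma$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:seshadri} and Proposition~\ref{prop:ample}}

\begin{proof}[Proof of Theorem~\ref{thm:seshadri}]
Let $f$ be as in Proposition~\ref{prop:upper}, with image $\Gamma$. By Theorem~\ref{thm:lower},
$$
\mu=\deg f\cdot(L_a\cdot\Gamma)\geq\deg f\cdot\mu\cdot\mult_x\Gamma .
$$
So $f$ is birational onto $\Gamma$, the curve $\Gamma$ is smooth at $x$, and $\varepsilon(L_a;x)=\mu$.
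\end{proof}

\begin{Lemma}\label{lemma:normalize}
For any weights $a$ there are normalized weights $b$, with the same stable and semistable parabolic bundles, such that $L_b$ is numerically a positive multiple of $L_a$.
\end{Lemma}

\begin{proof}
Set $n=\dim M_a$ and $\|L_a\|=(L_a^n)^{1/n}$. Seshadri constants at smooth points are at most $\|L_a\|$. By Theorem~\ref{thm:lower}, it is enough to arrange that every rigid subbundle $S$ of a stable parabolic bundle satisfies $\delta_a(S)/\|L_a\|>1$.

Let $S\subset E$ be rigid, and transform so that it contains all the marked lines. Write $\nu_0=\nu(S)$. Either $g=0$, the degree is even and $\nu_0=1$, or $g=1$, the degree is odd and $\nu_0=\frac12$. In both cases $\frac12\sum a_i<\nu_0$, and every non-zero value of $\nu$ has absolute value at least $\nu_0$.

Hence, for rational $0<t\leq1$ and any subbundle $S'$ of any parabolic bundle, the sign of $\delta_{ta}(S')$ does not depend on $t$. Moreover, every semistable parabolic bundle has a semistable underlying bundle. There is only one such vector bundle with determinant $\Lambda$, so $c=0$ on families of semistable parabolic bundles. Thus $M_{ta}=M_a$ and $L_{ta}\equiv tL_a$. For subbundles of stable parabolic bundles we have $\nu(S')\geq0$ and
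$$
t^{-1}\delta_{ta}(S')=\delta_a(S')+(t^{-1}-1)\,\nu(S').
$$
So passing to $ta$ does not decrease any ratio $\delta_a(S')/\|L_a\|$, and for small $t$ it makes the ratio of $S$ larger than $1$. The ratio of a rigid subbundle depends only on the set of marked lines that it contains. We therefore reach the goal after at most $2^s$ such steps.
\end{proof}

The description of ample classes by weights is an instance of variation of GIT; see \cite{MY} for $g=0$. We give a direct argument in the form that we need.

\begin{proof}[Proof of Proposition~\ref{prop:ample}]
For $s=0$ the Picard number is one, so assume $s\geq1$. Let $\mathfrak M$ be the smooth irreducible stack of all parabolic bundles with an isomorphism $\det E\cong\Lambda$. It is a $(\P^1)^s$-bundle over a stack with Picard group $\mathbb Z$ \cite{BH}. So the degree of a line bundle of $\mathfrak M$ on families has the form $b_0c+\sum b_iw_i$, with rational $b_i$.

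Write $A\equiv\lambda A'+\lambda'L_a$, with $\lambda,\lambda'>0$ rational and $A'$ very ample. Pull $A'$ back to the stable locus of $\mathfrak M$, and extend it to $\mathfrak M$. After adding divisors supported outside the stable locus, we may assume that finitely many sections generating $A'$ extend as well. The extension then has non-negative degree on every family with a stable member.

Let $(b_0,\dots,b_s)$ be its coefficients. The Hecke families give $0\leq b_i\leq b_0$. The families of Paragraph~\ref{say:ext}, with $e'=0$, give
$$
b_0\,\nu(S)+\tfrac12\sum_{\ell_i\neq S_{p_i}}b_i-\tfrac12\sum_{\ell_i=S_{p_i}}b_i\geq0
$$
for every subbundle $S$ of an $a$-stable parabolic bundle.

Replace $(b_0,\dots,b_s)$ by $\lambda(b_0,\dots,b_s)+\lambda'(1,a_1,\dots,a_s)$. All these inequalities become strict. Dividing by $b_0$, we obtain weights $b$ for which every $a$-stable parabolic bundle is $b$-stable. Then $M_a$ is a complete open subset of the irreducible variety $M_b$. So $M_a=M_b$, and $b$ is generic. By \eqref{eq:La}, $A\equiv b_0L_b$. We conclude by Lemma~\ref{lemma:normalize}.
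\end{proof}

\section{On a conjecture of McKinnon}\label{section:mckinnon}

Let $X$ be a projective variety over a number field $k$, let $A$ be an ample $\Q$-divisor with multiplicative height $H_A$, and let $x\in X(k)$. Fix a place of $k$, and let $d$ be an associated distance function, normalized as in \cite{MR1}.

\begin{Definition}
The \emph{approximation constant} $\alpha_x(A)$ is the infimum of the numbers $\gamma$ for which there is a sequence of distinct points $y_j\in X(k)$, converging to $x$, with $d(x,y_j)^\gamma H_A(y_j)$ bounded.
\end{Definition}

We use three basic facts from \cite{Mc,MR1,MR2}.
\begin{itemize}
\item[(a)] If $f:\P^1\to X$ is a non-constant $k$-morphism with $f(0)=x$, then $\gamma=\deg f^*A$ is achieved by a sequence on $f(\P^1)$. In particular, $\alpha_x(A)\leq\deg f^*A$.
\item[(b)] Let $\sigma$ be a section, defined over $k$, of a line bundle $A'$, and suppose that $\sigma$ vanishes to order $r$ at $x$. Then $d(x,y)^rH_{A'}(y)$ is bounded below by a positive constant on the rational points $y$ with $\sigma(y)\neq0$. This is Liouville's inequality.
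\item[(c)] We have $\alpha_x(A)\geq\varepsilon(A;x)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:mckinnon}]
On the smooth unirational variety $M_a$, numerical equivalence coincides with $\Q$-linear equivalence. By Proposition~\ref{prop:ample} and homogeneity, we may assume that $A=L_a$ with $a$ normalized.

The point $x$ is represented by a parabolic bundle $\bE$ over $k$. Indeed, the $\mathbb G_m$-gerbe of its representatives carries a line bundle of weight one, and hence is trivial. For $s\geq1$ this line bundle is $\ell_1$. For $s=0$ it is a combination of the determinant of cohomology, which has odd weight, and of $\det E_p$ for some $p\in C(k)$.

By (a), it suffices to find a $k$-morphism $f:\P^1\to M_a$ with $f(0)=x$ and $0<\deg f^*L_a\leq\alpha_x(L_a)$.

\medskip
\noindent\emph{The case $s\geq2$.}
By (c) and Theorem~\ref{thm:seshadri}, we only need to define the morphism of Proposition~\ref{prop:upper} over $k$. This is clear for Hecke families. So suppose that $\delta_a(S)=\delta_a(\bE)<h(a)$, where $S$ is defined over $\bar k$. Elementary transformations are defined over $k$, so we may assume that $S$ contains all the marked lines. The same then holds for its Galois conjugates. If $S$ had a conjugate $S'\neq S$, Lemma~\ref{lemma:two} would give
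$$
2\delta_a(S)\geq\sum_{i=1}^s(1-a_i)\geq2h(a),
$$
a contradiction. Hence $S$ is defined over $k$, and we can choose $e'$ over $k$ in Paragraph~\ref{say:ext}. This also shows that $\alpha_x(L_a)=\varepsilon(L_a;x)$.

\medskip
\noindent\emph{The case $s=1$.}
If $g=1$, then $M_a\cong\P^1$ and there is nothing to prove. Let $g\geq2$. The previous argument applies unless $\delta_a(S)<h(a)$ and $S$ has a conjugate $S'\neq S$, both containing $\ell_1$. Assume that this is the case.

Lemma~\ref{lemma:two} gives $\deg\Delta=2\delta_a(S)+a_1<2$, so $\Delta=p_1$. Thus $\deg E$ is odd, and $E_{\{1\}}=S\oplus S'$ over $\bar k$. By stability, the marked line of $E_{\{1\}}$ lies in no subbundle with $\nu=0$. In particular $S\not\cong S'$, and some Galois automorphism exchanges their isomorphism classes.

Since the degree is odd and $s=1$, a parabolic bundle $(F,\ell)$ is stable if and only if $F$ is stable. So we have $k$-morphisms
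$$
\pi_0:M_a\to\SU(\Lambda),\qquad \pi_1:M_a\to\SU(\Lambda(-p_1)),
$$
sending $(F,\ell)$ to $[F]$ and to $[F_\ell]$. By \eqref{eq:elementary},
$$
L_a\equiv(1-a_1)\,\pi_0^*L+a_1\,\pi_1^*L .
$$

We claim that $x$ is the only rational point in its fiber under $\pi_1$. Let $(F,\ell)$ be such a point. Then $F_\ell$ contains a subbundle isomorphic to $S$ or to $S'$. By Galois invariance it contains both, so $F_\ell\cong S\oplus S'$. Its marked line lies in neither summand, and the automorphisms of $S\oplus S'$ act transitively on such lines. This proves the claim.

Since $\theta$ is finite, it follows that $\theta(\pi_1(y))\neq\theta(\pi_1(x))$ for all rational points $y\neq x$ close to $x$. Apply (b) to a basis of the linear forms vanishing at $\theta(\pi_1(x))$. It shows that $d(x,y)H_{\pi_1^*L}(y)$ is bounded away from zero on these points. The height $H_{\pi_0^*L}$ is bounded away from zero as well. Hence $\alpha_x(L_a)\geq a_1$. The fiber of $\pi_0$ through $x$ is a copy of $\P^1_k$ of degree $a_1$, and we take it for $f$.

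\medskip
\noindent\emph{The case $s=0$.}
If $x$ lies on a line of $\SU(\Lambda)$ defined over $k$, we take this line. It has $L$-degree $\frac12$, and $\alpha_x(L)\geq\frac12$ by (c).

Otherwise, Lemma~\ref{lemma:tangent} shows that $x$ is the only rational point of $\SU(\Lambda)$ in the projective tangent space at $x$. Applying (b) to a basis of the hyperplanes containing this space, we get $\alpha_x(\Theta)\geq2$, that is, $\alpha_x(L)\geq1$.

Choose $p\in C(k)$. By Lemma~\ref{lemma:lines}(1), there is a line $\ell\subset E_p$ defined over $k$ that lies in no subbundle with $\nu=\frac12$. Then $E_\ell$ is stable, and Paragraph~\ref{say:hecke} provides a $k$-morphism $f:\P^1\to\SU(\Lambda)$ with $f(0)=x$ and $\deg f^*L=1$.
\end{proof}

\end{document}
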